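\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\bv}[1]{\mathbf{#1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}

\title[Weyl sums over primes]
      {Power savings for Weyl sums over primes in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11L20; Secondary 11L07 11L15 11P21.}

\begin{document}

\maketitle

\section{Introduction}

Let $k$ be a positive integer, let $\Lambda$ be the von Mangoldt function, and put $e(z)=e^{2\pi iz}$. We study the sum
\[
  f_k(\alpha;x,y)=\sum_{x<n\le x+y}\Lambda(n)e(\alpha n^k),
\]
which is the generating function of the Waring--Goldbach problem with almost equal summands. Our aim is to save a power of $x$ when $y=x^\theta$ and $\theta$ is as small as possible. For $P\ge1$, the major arcs $\mathfrak M(P)$ consist of the real $\alpha$ for which there are integers $a,q$ with
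\[
  1\le q\le P,\quad (a,q)=1,\quad |q\alpha-a|\le Px^{2-k}y^{-2},
\]
and the remaining real numbers form the minor arcs $\mathfrak m(P)$. Kumchev \cite{Ku} proved the following estimate, with an explicit value of $\rho$.

\begin{theorem}\label{th1}
  Let $k\ge3$ and $1-(k+2)^{-1}<\theta\le1$. There is a $\rho=\rho(k,\theta)>0$ such that
  \begin{equation}\label{1.1}
    \sup_{\alpha\in\mathfrak m(P)}|f_k(\alpha;x,x^\theta)|
    \ll x^{\theta-\rho+\eps}+x^{\theta+\eps}P^{-1/2}.
  \end{equation}
\end{theorem}

Power savings with a weaker dependence on $P$ were obtained by Wei and Wooley \cite{WW} for $\theta>5/6$ and by Huang \cite{Hu} for $\theta>3/4$. Later work has aimed at saving powers of $\log x$. This was achieved for $\theta>2/3$ by Matom\"aki and Shao \cite{MS}, for $\theta>5/8$ by Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT}, and for $\theta>3/5$ by Matom\"aki, Pandey, Pliego, Ter\"av\"ainen and Wang \cite{MPPTW}. The multilinear estimates in \cite{MS,MSTT} also allow small power savings, but they stop at $\theta=3/5$. For $k=1$, Pliego and Wang \cite{PW} obtained logarithmic savings on the minor arcs when $\theta>0.58$.

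We extend \eqref{1.1} to the whole range $\theta>17/30=0.5666\ldots$ in which Guth and Maynard \cite{GM} proved the prime number theorem for short intervals.

\begin{theorem}\label{th2}
  Let $k\ge1$ and $17/30<\theta<1$. Then \eqref{1.1} holds for some $\rho=\rho(k,\theta)>0$.
\end{theorem}

The proof uses the theorem of the recent preprint \cite{OA} that
\begin{equation}\label{1.2}
  \text{no Dirichlet $L$-function vanishes in the half-plane } \operatorname{Re}s>7/8.
\end{equation}
Any constant less than $1$ would serve in place of $7/8$. Zeros of $L$-functions become relevant as soon as $\theta<2/3$. For example, if $x$ is an integer and $\alpha=1/(4x)$, then $\alpha\in\mathfrak m(y^2/(5x))$ for $k=2$, and yet $e(\alpha n^2)$ is close to a constant multiple of $n^{-\pi ix}$ on the interval. Such points lie in $\mathfrak M(P)$ once $P$ is a little larger than $x/y$. Away from them we do not need \eqref{1.2}, and we can go down to $31/55=0.5636\ldots$.

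\begin{theorem}\label{th3}
  Let $k\ge1$ and $31/55<\theta<1$. Put $P_0=1$ if $k=1$ or $\theta>2/3$, and $P_0=x^{1-\theta}$ otherwise. There is a $\rho=\rho(k,\theta)>0$ such that
  \[
    \sup_{\alpha\in\mathfrak m(P)}|f_k(\alpha;x,x^\theta)|
    \ll x^{\theta-\rho}+x^{\theta+\eps}(P/P_0)^{-\rho}.
  \]
\end{theorem}

Both theorems follow from a result on general polynomials. Let $x$ be an integer, let $g(n)=\sum_{j=0}^k\alpha_j(n-x)^j$ have real coefficients, and put $\alpha_{k+1}=0$. We write $g\in\mathfrak A(\Delta)$ if some positive integer $q\le\Delta$ satisfies
\[
  \|q\alpha_j\|\le\Delta y^{-j}\qquad(1\le j\le k),
\]
and $g\in\mathfrak B(\Delta)$ if some positive integer $q\le\Delta$ satisfies
\[
  \|q(j\alpha_j+(j+1)x\alpha_{j+1})\|\le\Delta xy^{-j-1}\qquad(1\le j\le k).
\]
The second condition comes from \cite{MS}. It says that $e(g(n))$ resembles a periodic function times $n^{it}$.

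\begin{theorem}\label{th4}
  Let $k\ge1$ and $31/55<\theta<1$. There is a $C=C(k,\theta)$ with the following property. Suppose that $x$ is a large integer, $y=x^\theta$, $\Delta\ge\log x$, and
  \begin{equation}\label{1.3}
    \bigg|\sum_{x<n\le x+y}\Lambda(n)e(g(n))\bigg|\ge y/\Delta.
  \end{equation}
  Then $g\in\mathfrak B(\Delta^C)$. If $\theta>17/30$, then $g\in\mathfrak A(\Delta^C)$.
\end{theorem}

Only the last assertion uses \eqref{1.2}, and even that does not when $\Delta$ is a fixed power of $\log x$. The first assertion shows that $f_k(\alpha;x,x^\theta)$ has a power saving for every $\theta>31/55$ and every irrational $\alpha$ that is not a Liouville number.

Two kinds of sums obstruct the earlier arguments at $\theta=3/5$. The first involves five variables of size $x^{1/5}$. We bound it by a sixth or eighth moment of the singular values of a matrix, in the spirit of the trace in \cite{GM}. This leads to exponential sums over the lattice points near an orbit of a torus. Locally these points form multidimensional progressions, as do the points near a hyperbola in \cite{MSTT}. We join the local information into a single polynomial relation, by an argument of the type called contagion in \cite{MRSTT}. That relation then holds on the entire orbit, including parts far outside the original range of summation, where it is easier to analyse. The second obstruction, pointed out in \cite{MPPTW}, involves four variables of size $x^{1/4}$ and the phase $n^{it}$. We remove it by applying van der Corput's method in thin sectors.

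We do not reach $\theta>1/2$, which is the natural goal for arguments based on multilinear sums. Our limit $31/55$ is set by the sums with five variables. We have not computed the exponents $\rho$. They are small, and for $\theta$ near $1$ they do not compete with those in \cite{Ku}.

\begin{notation}
  We take $x$ to be a large integer, which is no loss of generality, and we put
  \[
    y=x^\theta,\quad \delta=y/x,\quad L=\log x,\quad \I=(x,x+y],\quad K=x^\omega,
  \]
  where $\omega>0$ is fixed and small in terms of $\theta$. Implied constants may depend on $k$, $\theta$, $\omega$ and on the arbitrarily small $\eps>0$. Theorem \ref{th4} is trivial when $\Delta$ exceeds a fixed power of $x$, so we assume that $L\le\Delta\le x^c$, with $c$ small in terms of $k,\theta,\omega$. Thus every quantity $\Delta^{O(1)}$ below is less than any required power of $K$. Within each proof, $\Delta_1,\Delta_2,\dots$ are such quantities. Polynomials have bounded degree and a bounded number of variables. Products and exponentials of vectors are taken coordinatewise. We write $m\sim M$ for $M\le m<2M$, $\tau$ for the divisor function, $\|\cdot\|$ for the distance to the nearest integer, and $\osc(F;\mathcal X)$ for $\sup_{\mathcal X}F-\inf_{\mathcal X}F$.
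\end{notation}

\section{Auxiliary results}

If $F(\bv t)=\sum f_{\bv j}\bv t^{\bv j}$ is a real polynomial, the equivalence of norms gives
\begin{equation}\label{2.1}
  \osc\Big(F;\prod_i[0,H_i]\Big)\asymp\max_{\bv j\ne\bv 0}|f_{\bv j}|\bv H^{\bv j}.
\end{equation}
Hence, dilating a convex body by a factor $\lambda\ge2$ about one of its points multiplies the oscillation of $F$ by at most $\lambda^{O(1)}$. By looking at the terms of highest degree, we also see that a nonconstant polynomial with integer coefficients has oscillation $\gg H$ on any box whose sides are at least $H\ge1$. Moreover, $g$ belongs to $\mathfrak A(\Delta^{O(1)})$, respectively $\mathfrak B(\Delta^{O(1)})$, if and only if there are $q\le\Delta^{O(1)}$ and $R\in\Z[n]$ with
\begin{equation}\label{2.2}
  \osc(qg-R;\I)\le\Delta^{O(1)},\quad\text{respectively}\quad
  \osc(qng'(n)-R(n);\I)\le\Delta^{O(1)}\delta^{-1}.
\end{equation}

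We use Weyl's inequality in the following form, which is the case of the circle in \cite[Theorem 8.6]{GT}, as corrected in the erratum.

\begin{lemma}\label{l2.1}
  Let $F(\bv t)=\sum f_{\bv j}\bv t^{\bv j}$. Suppose that the mean of $e(F(\bv t))$ over the integer points with $1\le t_i\le H_i$ has modulus at least $1/\Delta$. Then either $\min H_i\le\Delta^{O(1)}$, or there is a positive integer $q\le\Delta^{O(1)}$ with $\|qf_{\bv j}\|\le\Delta^{O(1)}\bv H^{-\bv j}$ for all $\bv j\ne\bv 0$.
\end{lemma}

Let $E\subset\mathbb R^d$ be a fixed subspace of dimension $r\ge1$, with a fixed basis of integer vectors. Cubes and measure in $E$ refer to this basis, and $\pi$ is the orthogonal projection onto $E$. A polynomial $F$ is \emph{invariant} if $F(e^{\bv s}\bv z)=F(\bv z)$ for all $\bv s\in E$. For $\bv z\in(0,\infty)^d$, define the convex body
\[
  \mathcal C(\bv z)=\{\bv z(\bv s+\bv r):\ \bv s\in E,\ |\bv s|\le\delta^{1/2},\ \bv r\in\mathbb R^d,\ |\bv r|\le\delta\}.
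\]
Let $\nu(\bv z)$ be the number of nonzero $\bv m\in\Z^d$ in $K$ times its polar body, that is, with
\begin{equation}\label{2.3}
  \delta^{1/2}|\pi(\bv m\bv z)|+\delta|\bv m\bv z|\le K.
\end{equation}
We need three facts.
\begin{enumerate}
  \item[(G1)] A translate of a bounded dilate of $\mathcal C(\bv z)$ contains $\ll(1+\nu(\bv z))\vol\mathcal C(\bv z)$ integer points.
  \item[(G2)] If $\nu(\bv z)=0$, there are a basis $\bv b_1,\dots,\bv b_d$ of $\Z^d$ and numbers $H_i\gg K$ such that each of $\mathcal C(\bv z)$ and $\{\sum t_i\bv b_i:|t_i|\le H_i\}$ lies in a bounded dilate of the other.
  \item[(G3)] If $\nu(\bv z)=0$, a polynomial with integer coefficients and oscillation at most $\Delta^{O(1)}$ on $\bv z+\mathcal C(\bv z)$ is constant.
\end{enumerate}
The first follows by applying Poisson summation to a majorant whose Fourier transform is supported in the polar body. The second follows from Mahler's transference theorem and Minkowski's second theorem \cite[Chapter VIII]{Ca}. The third follows from (G2) and \eqref{2.1}.

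The \emph{tube} through $\bv c\in(0,\infty)^d$ is the unbounded set
\[
  \mathcal T(\bv c)=\{\bv ce^{\bv s+\bv r}:\ \bv s\in E,\ \bv r\in\mathbb R^d,\ |\bv r|\ll\delta\},
\]
where the implied constant is fixed but arbitrary.

\begin{lemma}\label{l2.2}
  Let $\Omega\subset\mathcal T(\bv c)$ be a set on which $z_i\asymp c_i$, defined by $O(1)$ inequalities between constants and monomials with bounded integer exponents. Let $\Phi$ be an invariant real polynomial, and put
  \[
    \Sigma=\sum_{\bv z\in\Omega\cap\Z^d}e(\Phi(\bv z)),\qquad
    \mathcal V=c_1\cdots c_d\,\delta^{d-r},\qquad
    \bar\nu=\int_{\mathcal S}\nu(\bv ce^{\bv s})\,d\bv s,
  \]
  where $\mathcal S\subset E$ is a sufficiently large fixed cube centred at the origin. Then $\Sigma\ll\mathcal V(1+\bar\nu)$. Moreover, either $\Sigma\ll\mathcal V(\Delta^{-1}+\bar\nu)$, or there are a positive integer $q\le\Delta^{O(1)}$ and an invariant $R\in\Z[\bv z]$, with $\deg R\le\deg\Phi$, such that
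  \begin{equation}\label{2.4}
    \osc(q\Phi-R;\mathcal T(\bv c))\le\Delta^{O(1)}.
  \end{equation}
\end{lemma}

\begin{proof}
  Write $\bv c_{\bv s}=\bv ce^{\bv s}$. Let $\Omega_{\bv s}$ be the part of $\Omega$ on which $\pi(\log(\bv z/\bv c))$ lies in the cube $\bv s+[0,\delta^{1/2}]^r$, and let $\Sigma_{\bv s}$ be the corresponding part of $\Sigma$. Then
  \[
    \Sigma=\delta^{-r/2}\int_{\mathcal S}\Sigma_{\bv s}\,d\bv s.
  \]
  By Taylor's theorem, $\Omega_{\bv s}-\bv c_{\bv s}$ lies in a bounded dilate of $\mathcal C(\bv c_{\bv s})$, whose volume is $\asymp\mathcal V\delta^{r/2}$. So (G1) gives the first assertion, and it shows that the $\bv s$ with $\nu(\bv c_{\bv s})>0$ contribute $O(\mathcal V\bar\nu)$. We may therefore assume that
  \[
    \nu(\bv c_{\bv s})=0,\qquad |\Sigma_{\bv s}|\ge\mathcal V\delta^{r/2}/\Delta
  \]
  for all $\bv s$ in a set $\mathcal G\subset\mathcal S$ of measure at least $1/\Delta$.

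  Fix $\bv s\in\mathcal G$ and take the basis in (G2), so that $\prod H_i\asymp\mathcal V\delta^{r/2}$. The set $\Omega_{\bv s}$ is defined by monomial inequalities, so every line meets it in $O(1)$ intervals. Hence, if $1\le t_i\le\eta H_i$, replacing $\Phi(\bv z)$ by $\Phi(\bv z+\sum t_i\bv b_i)$ changes $\Sigma_{\bv s}$ by $O(\eta\prod H_i)$. Take $\eta=\Delta^{-2}$ and average over $\bv t$. For some integer point $\bv z\in\Omega_{\bv s}$, the mean of $e(\Phi(\bv z+\sum t_i\bv b_i))$ then has modulus $\gg1/\Delta$. We apply Lemma \ref{l2.1} and dilate the box by $O(1/\eta)$. In the notation
  \[
    \|F\|_{\bv s}=\osc(F;\bv c_{\bv s}+\mathcal C(\bv c_{\bv s})),
  \]
  this yields $q\le\Delta_1$ and a polynomial $R_{\bv s}$, of degree at most $\deg\Phi$, with $\|q\Phi-R_{\bv s}\|_{\bv s}\le\Delta_1$. Since the $\bv b_i$ form a basis of $\Z^d$, the polynomial $R_{\bv s}$ has integer coefficients in the original variables. After shrinking $\mathcal G$, we may assume that $q$ is independent of $\bv s$ and that $\mathcal G$ has density at least $1/\Delta_2$ in $\mathcal S$.

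  Next we show that one polynomial serves for all $\bv s$. The Remez inequality \cite{BG} states that the supremum of a polynomial on a convex body is $\ll\sigma^{-O(1)}$ times its supremum on any subset of density $\sigma$. For $\bv z,\bv z'\in\bv c+\mathcal C(\bv c)$, the difference
  \begin{equation}\label{2.5}
    F(e^{\bv s}\bv z)-F(e^{\bv s}\bv z')
  \end{equation}
  is a Laurent polynomial in the exponentials of the coordinates of $\bv s$. So if $\|F\|_{\bv s}\le\Delta_1$ on a subset of density $2^{-r}/\Delta_2$ of a cube in $\mathcal S$, then $\|F\|_{\bv s}\le\Delta_3$ on the whole cube.

  By repeated bisection, choose cubes $\mathcal S=\mathcal Q_0\supset\dots\supset\mathcal Q_J$, each with half the side of the one before, such that $\mathcal G$ has density at least $1/\Delta_2$ in each and $\mathcal Q_J$ has side at most $\delta$. Pick $\bv s_0\in\mathcal G\cap\mathcal Q_J$ and let $F=q\Phi-R_{\bv s_0}$. Then $\|F\|_{\bv s}\ll\Delta_1$ on $\mathcal Q_J$. Suppose that $\|F\|_{\bv s}\le\Delta_3$ on $\mathcal Q_j$, where $j\ge1$. For $\bv s\in\mathcal G\cap\mathcal Q_j$ we have $\|R_{\bv s}-R_{\bv s_0}\|_{\bv s}\le\Delta_1+\Delta_3$. By (G3), $R_{\bv s}-R_{\bv s_0}$ is constant, and so in fact $\|F\|_{\bv s}\le\Delta_1$. The previous paragraph now gives $\|F\|_{\bv s}\le\Delta_3$ on $\mathcal Q_{j-1}$, with the same $\Delta_3$. By induction, this bound holds on $\mathcal S$.

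  It follows that every coefficient of the Laurent polynomial \eqref{2.5} is $O(\Delta_3)$. Its constant term is $F_0(\bv z)-F_0(\bv z')$, where $F_0=q\Phi-R$ and $R$ consists of the invariant monomials of $R_{\bv s_0}$. Thus $F_0$ has oscillation $O(\Delta_3)$ on bounded dilates of $\bv c+\mathcal C(\bv c)$. As $F_0$ is invariant, \eqref{2.4} follows.
\end{proof}

The next lemma will control $\bar\nu$ on average. Let $\ell\in\{3,4\}$, and let $W\le x$ satisfy $W^\ell\delta\ge1$. A tuple $\bv w=(w_1,w_1',\dots,w_\ell,w_\ell')$ of integers $\sim W$ is \emph{closed} if $\prod_i(w_i/w_i')=1+O(\delta)$. Put
\begin{equation}\label{2.6}
  X=W^{2\ell}\delta,\quad \gamma=\frac1W+\frac1{W^\ell\delta},\quad
  \hat u_j=\prod_{i<j}\frac{w_i}{w_i'},\quad \hat v_j=\prod_{i<j}\frac{w_i'}{w_{i+1}}\quad(1\le j\le\ell).
\end{equation}
Let $N(\bv z;M,\eta)$ count the nonzero $\bv m\in\Z^\ell$ with $\max|m_i|\le M$ and $|\bv m\cdot\bv z|\le M\eta$.

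\begin{lemma}\label{l2.3}
  Let $1\le M\le x$ and $G\ge1$.
  \begin{enumerate}
    \item[(a)] There are $\ll XL^{O(1)}$ closed tuples. Of these, $\ll X(G^{-1}+\gamma)L^{O(1)}$ have $(w_i,w_j')>G$ for some $i,j$.
    \item[(b)] If $\delta^{1/2}\le\eta\ll1$, then
    \[
      \sum_{\bv w\text{ closed}}\big(N(\hat{\bv u};M,\eta)+N(\hat{\bv v};M,\eta)\big)
      \ll x^\eps X(M^\ell\eta+M^{\ell-1}\gamma).
    \]
    \item[(c)] Let $MG^3<W$ and $0<\eta<1/4$. Consider the closed tuples with all $(w_i,w_j')\le G$ for which there are integers $C_j$, with $|C_j|\le M$ and not all zero, such that
    \[
      \bigg\|w_\ell'\sum_{1<j<\ell}C_j\hat v_j\bigg\|\le\eta.
    \]
    Their number is $\ll x^\eps M^{\ell-2}\eta W^{2\ell-2}(1+W^2\delta)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) If $d$ divides $w_i$ and $w_j'$, then $d^{-1}w_1\cdots w_\ell$ and $d^{-1}w_1'\cdots w_\ell'$ are integers of size $W^\ell/d$ that differ by $O(W^\ell\delta/d)$. By Cauchy's inequality and the standard moments of $\tau$, there are $\ll(W^\ell/d)(1+W^\ell\delta/d)L^{O(1)}$ such tuples. Take $d=1$, or sum over $G<d<2W$.

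  (b) Shifting $\bv w$ cyclically by one place turns $\hat{\bv u}$ into $\hat{\bv v}$, so we consider only $\hat{\bv u}$. For every $\bv w$,
  \begin{equation}\label{2.7}
    1+N(\hat{\bv u};M,\eta)\ll M^{\ell-1}(1+M\eta).
  \end{equation}
  We may thus assume that $M\eta$ is less than a small constant. Then every $\bv m$ counted has at least two nonzero entries. Shifting $\bv w$ by two places permutes the $\hat u_j$ cyclically, up to a common factor and errors $O(\delta)$. So it suffices to count the pairs $(\bv w,\bv m)$ with $\bv m\cdot\hat{\bv u}\ll M\eta$ in two cases.

  \smallskip\noindent
  \emph{Case 1:} $m_2m_\ell\ne0$. For $\bv p=(p_1,\dots,p_\ell)$ with integer entries $p_i\sim W$, put $\xi(\bv p)=p_1/p_2$. Put $z(\bv p)=p_1p_3/p_2$ if $\ell=3$, and $z(\bv p)=p_1p_3/(p_2p_4)$ if $\ell=4$. Let $\mathcal P_j$ be the set of $\bv p$ with $\lfloor\delta^{-1}\log z(\bv p)\rfloor=j$, and let
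  \[
    F_j(n)=\sum_{\bv p\in\mathcal P_j}e(n\xi(\bv p)).
  \]
  Write $\bv p$ for the first half of $\bv w$, and $\bv p'$ for the second half in reverse order. Then $\bv p\in\mathcal P_j$ and $\bv p'\in\mathcal P_{j'}$ with $j-j'\ll1$. We have $\hat u_2=\xi(\bv p)$ and $\hat u_\ell=\xi(\bv p')+O(\delta)$. If $\ell=4$, then $\hat u_3=z(\bv p)$, and we fix $m_3$ in $O(M)$ ways. The other entries of $\bv m$ determine $m_1$, and they satisfy
  \[
    \|m_2\xi(\bv p)+m_\ell\xi(\bv p')+\xi_j\|\ll M\eta,
  \]
  where $\xi_j$ depends only on $j$. We majorize this condition by a Fej\'er kernel of degree $H\asymp1/(M\eta)$. The number of pairs is then $\ll M^{\ell-3}T$, where
  \[
    T=M\eta\sum_{|h|\le H}\sum_j\bigg(\sum_{0<|m|\le M}|F_j(hm)|\bigg)^2.
  \]
  By (a), the term $h=0$ is $\ll x^\eps M^3\eta X$. By Cauchy's inequality, the divisor bound and the large sieve, the other terms contribute
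  \[
    \ll x^\eps M^2\eta\sum_j\sum_{|n|\ll1/\eta}|F_j(n)|^2\ll x^\eps M^2\mathcal N,
  \]
  where $\mathcal N$ counts the pairs $\bv p,\bv p'$ in a common $\mathcal P_j$ with $|\xi(\bv p)-\xi(\bv p')|\le\eta$.

  For such a pair, put $A=p_1p_2'$ and $A'=p_1'p_2$. Put $(B,B')=(p_3,p_3')$ if $\ell=3$, and $(B,B')=(p_3p_4',p_3'p_4)$ if $\ell=4$. Then $B-B'\ll\eta W^{\ell-2}$ and
  \[
    A(B-B')-B'(A'-A)=AB-A'B'\ll W^\ell\delta.
  \]
  If both products on the left are nonzero, there are $O(\eta W^\ell)$ choices for the first and then $O(W^\ell\delta)$ for the second. If $A=A'$ or $B=B'$, there are $\ll W^\ell(1+W^2\delta)$ choices for $A,A',B,B'$. The divisor bound gives $\mathcal N\ll x^\eps X(\eta+\gamma)$, which suffices.

  \smallskip\noindent
  \emph{Case 2:} $\ell=4$, $m_1m_2\ne0$ and $m_3=m_4=0$. Write $w_1=da$ and $w_1'=da'$ with $(a,a')=1$. Then $m_1a'+m_2a\ll MW\eta/d$, so for each $d$ there are $\ll x^\eps(MW/d)(1+MW\eta/d)$ choices of $m_1,m_2,a,a'$. The integer $aw_2w_3w_4-a'w_2'w_3'w_4'$ is $O(W^4\delta/d)$, and each of its values arises $\ll x^\eps dW^2$ times. The total is
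  \[
    \ll x^\eps\sum_{d<2W}\frac{MW}d\Big(1+\frac{MW\eta}d\Big)(W^6\delta+dW^2)
    \ll x^\eps X(M^2\eta+M\gamma).
  \]

  (c) Once the other entries of $\bv w$ are known, $w_1w_\ell$ lies in an interval of length $O(W^2\delta)$. So it suffices to show that the other entries can be chosen in $\ll x^\eps M^{\ell-2}\eta W^{2\ell-2}$ ways.

  Suppose first that only $C_2$ is nonzero. Then $w_2$ divides $C_2w_1'w_\ell'-h$ for some $|h|\le2\eta W$. If $h=0$, then $w_2\le MG^2$, which is false. So there are $O(M\eta W^3)$ choices of $C_2,w_1',w_\ell',h$. As $|h|<W^2$, the divisor bound leaves $O(x^\eps)$ choices of $w_2$. The remaining $2\ell-5$ entries are chosen freely.

  Now let $\ell=4$ and $C_3\ne0$, and put $D=C_2w_3+C_3w_2'$. Then $w_2w_3$ divides $Dw_1'w_4'-h$ for some $|h|\le4\eta W^2$. If $h=0$, then $w_3$ divides $C_3w_1'w_2'w_4'$, and so $w_3\le MG^3$, which is false. Thus $0<|h|<W^2$ and $Dw_1'w_4'\ne h$. There are $O(M\eta W^5)$ choices of $D,w_1',w_4',h$, and then $O(x^\eps)$ choices of $w_2,w_3$. Each of the $O(M)$ values of $C_2$ determines $C_3w_2'$. Finally, there are $O(W)$ choices of $w_3'$.
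\end{proof}

The last two lemmas of this section are not needed for Theorem \ref{th3}. The first is a form of the computation behind the density exponent $30/13$ in \cite{GM}.

\begin{lemma}\label{l2.4}
  Fix $0<\kappa<1/10$. Let $D(s)$ be a product of $O(1)$ sums $D_j(s)=\sum_{n\asymp N_j}a_j(n)n^{is}$, with $|a_j(n)|\le\tau(n)^{O(1)}$. Put $X=\prod N_j$ and $Y=X^{1-\kappa}$. Suppose that $x^{1/2}\le X\ll x$ and
  \[
    N_j\in[X^\kappa,Y^{1/4}]\cup[Y^{1/3},Y^{1/2}],\qquad 1\le T\le Y^{13/30},\qquad 1\le Z\le X^{1/20}.
  \]
  If $D(s)\ll X/Z$ for $|s|\le T$, then $\int_{-T}^T|D(s)|\,ds\ll XZ^{-\kappa}L^{O(1)}$.
\end{lemma}

\begin{proof}
  The values $|D(s)|\le X^{1/2}$ contribute $O(X^{14/15})$. Suppose that $|D(s)|\ge X^\sigma$ at $R$ points of $[-T,T]$ spaced at least $1$ apart, where $\sigma\ge1/2$. Then $X^{1-\sigma}\gg Z$, and some factor satisfies $|D_j(s)|\ge N_j^\sigma$ at $\gg R$ of the points. A bounded power $N$ of $N_j$ lies in $[Y^{1/3},Y^{1/2}]$. We apply the mean value theorem, Huxley's estimate (see \cite[Chapter 9]{IK} for both) and \cite[Theorem 1.1]{GM} to the same power of $D_j$. They give, respectively,
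  \begin{align}
    R&\ll L^{O(1)}(N^{2-2\sigma}+TN^{1-2\sigma}),\label{2.8}\\
    R&\ll L^{O(1)}(N^{2-2\sigma}+TN^{4-6\sigma}),\label{2.9}\\
    R&\ll x^\eps(N^{2-2\sigma}+N^{18/5-4\sigma}+TN^{12/5-4\sigma}).\label{2.10}
  \end{align}
  We get $R\ll Y^{1-\sigma}L^{O(1)}$ from \eqref{2.8} if $\sigma\le7/10$, and from \eqref{2.9} if $\sigma\ge4/5$. In between, \eqref{2.10} gives $R\ll x^\eps Y^{1-\sigma}$ unless $N^{18/5-4\sigma}>Y^{1-\sigma}$. In that event \eqref{2.8} gives the same bound, because
  \[
    (2\sigma-1)(1-\sigma)-(\sigma-\tfrac{17}{30})(\tfrac{18}5-4\sigma)
    =2\sigma^2-\tfrac{43}{15}\sigma+\tfrac{26}{25}>0.
  \]
  Since $X^\sigma Y^{1-\sigma}=X^{1-\kappa(1-\sigma)}$, the lemma follows on summing over dyadic ranges of $|D(s)|$.
\end{proof}

We recall van der Corput's estimate \cite[Theorem 2.9]{GK}. Suppose that $|f^{(j)}|\asymp_jFH^{-j}$ for all $j\ge1$ on an interval of length $O(H)$, where $H\ge x^\kappa$ and $1\le F\le x^A$. If $|\psi|\le1$ and $\psi$ has period $q\le H^{1/2}$, then splitting into residue classes gives
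\begin{equation}\label{2.11}
  \sum_n\psi(n)e(f(n))\ll H(qx^{-c_1}+F^{-1})
\end{equation}
for the sum over any subinterval, where $c_1=c_1(\kappa,A)>0$.

\begin{lemma}\label{l2.5}
  Fix $\kappa,A>0$. Let $N,B\ll x$ and $T\ge x^\kappa$ satisfy $\min(N^2,NB)\ge Tx^\kappa$. Let $\chi$ be a character modulo $q$, let $\mathcal J\subset[N,2N)$ be an interval, and let $|\beta_b|\le\tau(b)^{O(1)}$. Suppose that $q$ and $Z\ge L$ are at most a sufficiently small power of $x$, and that $Z^3T\le|t|\le x^A$. Then
  \[
    \int_{-T}^T\bigg|\sum_{n\in\mathcal J}\chi(n)n^{i(t+s)}\sum_{b\asymp B}\beta_bb^{is}\bigg|^2ds
    \ll(NB)^2Z^{-1/2}L^{O(1)}.
  \]
\end{lemma}

\begin{proof}
  Inserting a Fej\'er kernel, we bound the integral by $O(T\sum_{b,b'}|\beta_b\beta_{b'}R(b,b')|)$, where
  \[
    R(b,b')=\sum_{n,n'\in\mathcal J}\chi(n)\bar\chi(n')(n/n')^{it}
    \max\Big(0,1-T\Big|\log\frac{bn}{b'n'}\Big|\Big).
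  \]
  Trivially, $\sum|\beta_b\beta_{b'}|^2|R(b,b')|\ll(NB)^2T^{-1}L^{O(1)}$. By Cauchy's inequality, it suffices to show that
  \begin{equation}\label{2.12}
    \sum_{b,b'}|R(b,b')|\ll(NB)^2/(TZ).
  \end{equation}
  Put $Q=T^{1/2}$. For each $b,b'$, Dirichlet's theorem gives coprime integers $a\asymp a'\le Q$ such that $\lambda=|b'/b-a/a'|\le1/(a'Q)$. We sort the points $(n,n')$ into lines according to the value of $D=an'-a'n$. Note that
  \[
    \frac a{a'}-\frac D{a'n'}=\frac n{n'}=\frac{b'}b+O(1/T).
  \]

  Suppose first that $\lambda>Z/T$. Then $|D|\asymp Na'\lambda$, and each line has $\ll1+N/(Ta'\lambda)$ points. Hence $R(b,b')\ll N/Q+N^2/T\ll N^2/T$. Also $a'<Q/Z$ and $0<|ab-a'b'|\ll B/Q$, which forces $B\gg Q$. The number of such pairs $b,b'$ is $\ll\sum_{a'<Q/Z}a'(B/Q)(B/a')\ll B^2/Z$, which is acceptable.

  Now let $\lambda\le Z/T$. Each line has $O(H)$ points, where $H=N/a'\ge x^{\kappa/2}$, and $D\ll ZD_0$, where $D_0=Na'/T$. The lines with $|D|\le D_0/Z$ contribute $\ll H+N^2/(TZ)$. On any other line write $(n,n')=(n_0+ah,n_0'+a'h)$. The $j$th derivative of $t\log(n/n')$ with respect to $h$ has modulus
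  \[
    (j-1)!\,|t|\,\big|(a/n)^j-(a'/n')^j\big|\asymp_jFH^{-j},\qquad F=\frac{|tD|}{Na'}\ge Z^2.
  \]
  By \eqref{2.11} and partial summation, the line contributes $O(H/Z^2)$. There are $O(ZD_0)$ such lines, so
  \[
    R(b,b')\ll N/a'+N^2/(TZ).
  \]
  The first term matters only if $a'<TZ/N$, and then $a'\le B$. Given $a/a'$, there are $\ll(1+Ba'Z/T)B/a'$ pairs $b,b'$. These terms therefore contribute
  \[
    \ll N\sum_{a'<TZ/N}\Big(\frac B{a'}+\frac{B^2Z}T\Big)\ll NBL+B^2Z^2.
  \]
  This proves \eqref{2.12}.
\end{proof}

\section{Multilinear Weyl sums}

In this section, the coefficients $\xi,\eta,\zeta$ have modulus at most $1$. The first lemma is due to Matom\"aki and Shao.

\begin{lemma}\label{l3.1}
  Let $M\ll y/K$, and suppose that
  \[
    \bigg|\sum_{m\asymp M}\sum_{mn\in\I}\xi_m\eta_ne(g(mn))\bigg|\ge y/\Delta.
  \]
  If $x/M\ll y/K$, then $g\in\mathfrak B(\Delta^{O(1)})$. If $\eta$ is the indicator function of an interval, then $g\in\mathfrak A(\Delta^{O(1)})$.
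\end{lemma}

\begin{proof}
  The first assertion is \cite[Proposition 2.2]{MS}. The second is \cite[Proposition 2.1]{MS} when $\eta_n=1$ for all $n$. For a general interval, an endpoint lies in $m^{-1}\I$ for only $O(1+\delta M)$ values of $m$. If $M\ge\Delta^2$, we discard these and absorb the restriction on $n$ into $\xi_m$. If $M<\Delta^2$, we fix $m$ and apply Lemma \ref{l2.1} and \eqref{2.2}.
\end{proof}

\begin{lemma}\label{l3.2}
  Let $h\in\{1,2\}$, let $\mathcal J_i\subset[N_i,2N_i)$ be intervals, and put $N=N_1\cdots N_h$. Let $UWN\asymp x$ and $U\ll K/\delta$, and define
  \[
    S=\sum_{u\asymp U}\sum_{w\asymp W}\xi_u\zeta_w
    \sum_{\substack{n_i\in\mathcal J_i\\ uwn_1\cdots n_h\in\I}}e(g(uwn_1\cdots n_h)).
  \]
  If $|S|\ge y/\Delta$, then $g\in\mathfrak A(\Delta^{O(1)})$, provided that one of the following holds:
  \begin{enumerate}
    \item[(i)] $h=1$, $N_1\ll K/\delta$ and $W\le K^2\delta^{-1/2}$;
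    \item[(ii)] $h=2$, $w$ takes only the value $1$, and $\min(U,N_1,N_2)\ge K^2\delta^{-1/2}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We apply Cauchy's inequality to the sum over $u$. Write $z=un_1\cdots n_h$ and $z'=un_1'\cdots n_h'$. Let $\Sigma(w,w')$ be the sum of $e(g(wz)-g(w'z'))$ over the $u\asymp U$ and $n_i,n_i'\in\mathcal J_i$ with $wz,w'z'\in\I$. Then
  \begin{equation}\label{3.1}
    \sum_{w,w'}|\Sigma(w,w')|\gg\frac{y^2}{U\Delta^2}\asymp\frac{W^2}{\Delta^2}\cdot UN^2\delta^2.
  \end{equation}
  Each nonempty $\Sigma(w,w')$ is a sum as in Lemma \ref{l2.2}, with $d=2h+1$ and $\mathcal V\asymp UN^2\delta^2$. Here $E$ is the space of logarithms of the scalings that fix $z$ and $z'$, and $\bv c$ is any point in the range of summation. Put $Y=K\delta^{-1/2}$ and $Z=K/\delta$. We claim that
  \begin{equation}\label{3.2}
    W^{-2}\sum_{w,w'}\bar\nu\ll x^\eps K^2\big(Z^2/x+Y^3Z^3/x^2\big)\ll K^{-1}.
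  \end{equation}
  The second inequality holds because $\theta>5/9$. For the first, note that \eqref{2.3} implies $m_0u,m_in_i,m_i'n_i'\ll Z$ and
  \begin{equation}\label{3.3}
    m_0u-m_1n_1-m_1'n_1'\ll Y,\qquad m_1n_1-m_hn_h\ll Y,\qquad m_1'n_1'-m_h'n_h'\ll Y.
  \end{equation}
  For each $\bv m\ne\bv 0$, we bound the measure of the set of points of the orbit $\bv ce^{\bv s}$ at which this holds.

  In case (i), $n_1=z/u$ and $n_1'=z'/u$, with $z,z'$ constant on the orbit. If $m_0\ne0$, then \eqref{3.3} confines $\log u$ to a set of measure $O(Y/(|m_0|U))$. These vectors contribute
  \[
    \ll LYZ^2/(UN^2)\ll LK^2Y^3Z^3/x^2
  \]
  to $\bar\nu$. If $m_0=0$, then $m_1m_1'\ne0$, since $N\gg x/(KYZ)\ge KY$. Moreover, $m_1w'+m_1'w\ll YW/N$. By the divisor bound, this has $\ll x^\eps(ZW/N)(1+YW/N)$ solutions $m_1,m_1',w,w'$. As $NW\gg x/Z$, we obtain \eqref{3.2}.

  In case (ii), we use $\log u,\log n_1,\log n_1'$ as coordinates on the orbit. If $(m_1,m_2)\ne(0,0)$, then \eqref{3.3} gives $m_1m_2>0$ and
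  \[
    |m_1n_1|=(m_1m_2z/u)^{1/2}+O(Y)\asymp(m_1m_2N)^{1/2}.
  \]
  For fixed $u$, it confines $\log n_1$ to a set of measure $O(Y(m_1m_2N)^{-1/2})$. Since $m_1m_2\ll Z^2/N$, the sum of these measures is $\ll x^\eps YZ/N$. The same applies to $(m_1',m_2')$. At least one of the two pairs is nonzero, because $U\ge KY$. If $m_0\ne0$, then $m_0u=Au^{-1/2}+O(Y)$ with $A$ constant on the orbit, and this confines $\log u$ to a set of measure $O(Y/(|m_0|U))$. If $m_0=0$, then both pairs are nonzero, $m_1m_2\asymp m_1'm_2'$, and $m_1m_2-m_1'm_2'\ll YZ/N$. Altogether,
  \[
    \bar\nu\ll x^\eps\frac YU\Big(\frac{YZ}N+\frac{Y^2Z^2}{N^2}\Big)+x^\eps\frac{Y^2}N\Big(1+\frac{YZ}N\Big).
  \]
  As $UN\asymp x$, $U\ll Z$ and $Y^2=KZ$, we again obtain \eqref{3.2}.

  Only $O(W^2\Delta^{-3})$ pairs have $(w,w')>\Delta^3$. By \eqref{3.1}, \eqref{3.2} and Lemma \ref{l2.2} with $\Delta^3$ in place of $\Delta$, conclusion \eqref{2.4} holds for some pair with $(w,w')\le\Delta^3$. The invariant polynomials are the polynomials in $z$ and $z'$. So $qg(wz)-qg(w'z')-R(z,z')$ has oscillation at most $\Delta_1$ for $wz,w'z'\in\I$, where $q\le\Delta_1$. Giving an integer value to $z'$ or to $z$, we find $R_1,R_2\in\Z[z]$ without constant terms such that
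  \[
    qg(n)-R_1(n/w)\quad\text{and}\quad qg(n)-R_2(n/w')
  \]
  have oscillation at most $\Delta_1$ on $\I$. The integer polynomial $R_1(w'z)-R_2(wz)$ then has oscillation at most $2\Delta_1$ on an interval of length $y/(ww')\ge K$, so it vanishes. Thus the coefficient of $n^j$ in $R_1(n/w)$ has denominator dividing both $w^j$ and $w'^j$. After multiplying $q$ by a bounded power of $(w,w')$, we obtain the first condition in \eqref{2.2}.
\end{proof}

\begin{lemma}\label{l3.3}
  Let $UVW\asymp x$, and define
  \[
    S=\sum_{u\asymp U}\sum_{v\asymp V}\sum_{\substack{w\sim W\\ uvw\in\I}}\xi_u\eta_v\zeta_we(g(uvw)).
  \]
  If $|S|\ge y/\Delta$, then $g\in\mathfrak B(\Delta^{O(1)})$, provided that
  \[
    U\ll K/\delta,\qquad V\ll K/\delta,\qquad W\ll x^{1/5}.
  \]
\end{lemma}

\begin{proof}
  The hypotheses give $W\gg x\delta^2/K^2$ and $W^2\delta\ll K$. With a large constant $C_0$, put
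  \[
    M_1=\frac{C_0K}{U\delta}\ge1,\qquad M_2=\frac{C_0K}{V\delta}\ge1,\qquad M=M_1M_2.
  \]
  Write $\theta=31/55+\kappa$ and $W\asymp x^{(7+\mu)/55}$ with $0\le\mu\le4$. Then $M\asymp K^2x^{\mu/55-2\kappa}$. Take $\ell=4$ if $\mu\le3$, and $\ell=3$ otherwise. In either case,
  \[
    \ell\mu\le12,\qquad(\ell-2)\mu\le7,\qquad\mu\ge24-7\ell.
  \]
  Therefore, in the notation \eqref{2.6},
  \begin{equation}\label{3.4}
    M^\ell\delta^{1/2}+M^{\ell-1}\gamma+\frac{M^{\ell-2}}{x\delta^2}\ll K^8x^{-2\kappa}\le K^{-5}.
  \end{equation}
  In particular $W^\ell\delta\ge1$, so Lemma \ref{l2.3} is available.

  Let $\mathsf A$ be the matrix whose $(u,v)$ entry is the sum of $\zeta_we(g(uvw))$ over the $w\sim W$ with $uvw\in\I$. Its operator norm is $\gg|S|(UV)^{-1/2}$, and the $2\ell$th power of that norm is at most the trace of $(\mathsf A\mathsf A^*)^\ell$. Expanding the trace, we get
  \begin{equation}\label{3.5}
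    \sum_{\bv w}|\Sigma(\bv w)|\gg\frac{y^{2\ell}}{\Delta^{2\ell}(UV)^\ell}
    \asymp\frac X{\Delta^{2\ell}}\cdot(UV)^\ell\delta^{2\ell-1}.
  \end{equation}
  Here $\Sigma(\bv w)$ is the sum of $e(\Phi(\bv u,\bv v))$, where
  \[
    \Phi(\bv u,\bv v)=\sum_{i=1}^\ell\big(g(w_iu_iv_i)-g(w_i'u_{i+1}v_i)\big),\qquad u_{\ell+1}=u_1,
  \]
  over the $u_i\asymp U$ and $v_i\asymp V$ for which all $2\ell$ arguments of $g$ lie in $\I$. If this range is nonempty, then $\bv w$ is closed, and every point in it satisfies
  \begin{equation}\label{3.6}
    u_j=u_1\hat u_j(1+O(\delta)),\qquad v_j=v_1\hat v_j(1+O(\delta)),\qquad w_1u_1v_1=x(1+O(\delta)).
  \end{equation}
  So Lemma \ref{l2.2} applies, with $\bv c$ any such point, with $E$ corresponding to the scalings $(e^s\bv u,e^{-s}\bv v)$, and with $\mathcal V\asymp(UV)^\ell\delta^{2\ell-1}$.

  Let $\bv c=(\bv u,\bv v)$. A vector $(\bv m,\bv m')$ that contributes to $\bar\nu$ has $|m_i|\le M_1$, $|m_i'|\le M_2$ and
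  \[
    e^su_1(\bv m\cdot\hat{\bv u})-e^{-s}v_1(\bv m'\cdot\hat{\bv v})\ll K\delta^{-1/2}.
  \]
  Let $\lambda$ be the least number $2^j\delta^{1/2}$, $j\ge0$, with $|\bv m\cdot\hat{\bv u}|\le M_1\lambda$ and $|\bv m'\cdot\hat{\bv v}|\le M_2\lambda$. Then $\lambda\ll1$, and $s$ is confined to a set of measure $O(\delta^{1/2}/\lambda)$. When $\bv m\ne\bv 0$, we count $\bv m'$ by \eqref{2.7} and $(\bv w,\bv m)$ by Lemma \ref{l2.3}(b). Each $\lambda$ then contributes
  \[
    \ll x^\eps X\frac{\delta^{1/2}}\lambda(M_1^\ell\lambda+M_1^{\ell-1}\gamma)M_2^{\ell-1}(1+M_2\lambda)
    \ll x^\eps X(M^\ell\delta^{1/2}+M^{\ell-1}\gamma)
  \]
  to $\sum_{\bv w}\bar\nu$. The case $\bv m'\ne\bv 0$ is symmetric. By \eqref{3.4},
  \begin{equation}\label{3.7}
    \sum_{\bv w}\bar\nu\ll X/K.
  \end{equation}

  Let $\Delta_1$ be a sufficiently large power of $\Delta$. Call a closed tuple \emph{good} if
  \begin{enumerate}
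    \item[(1)] $(w_i,w_j')\le\Delta_1$ for all $i,j$;
    \item[(2)] $N(\hat{\bv u};M,\delta^{1/2})=N(\hat{\bv v};M,\delta^{1/2})=0$;
    \item[(3)] $\|w_\ell'\sum_{1<j<\ell}C_j\hat v_j\|>KW^2/y$ whenever the integers $C_j$ satisfy $|C_j|\le M$ and are not all zero.
  \end{enumerate}
  By Lemma \ref{l2.3} and \eqref{3.4}, all but $O(XL^{O(1)}/\Delta_1)$ closed tuples are good. We combine this with \eqref{3.5}, \eqref{3.7} and Lemma \ref{l2.2}, applied with $\Delta_1$ in place of $\Delta$. It follows that \eqref{2.4} holds for some good $\bv w$. Thus there are $q\le\Delta_2$ and an invariant $R\in\Z[\bv u,\bv v]$ such that $F=q\Phi-R$ has oscillation at most $\Delta_2$ on $\mathcal T(\bv c)$. Invariance means that each monomial of $R$ has the same degree in $\bv u$ as in $\bv v$. By \eqref{2.1}, for any two of the coordinates $z,z'$,
  \begin{equation}\label{3.8}
    z\,\partial_zF\ll\Delta_2\delta^{-1},\qquad zz'\,\partial_z\partial_{z'}F\ll\Delta_2\delta^{-2}.
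  \end{equation}
  These bounds hold at every real point with positive coordinates that satisfies \eqref{3.6}, whatever the size of $u_1$.

  We first show that no monomial of $R$ contains two different variables $u_i,u_j$. Choose $s$ so that the point $\bv z=(e^s\bv u,e^{-s}\bv v)$ of the orbit has $\min_ie^su_i=2K/\delta$. A solution $(\bv m,\bv m')$ of \eqref{2.3} at this point has $\bv m=\bv 0$. As $e^{-s}v_i\asymp UV\delta/K$, it also has $|m_i'|\le M$ and $|\bv m'\cdot\hat{\bv v}|\le M\delta^{1/2}$. By (2), $\nu(\bv z)=0$. Since $\partial_{u_i}\partial_{u_j}\Phi=0$, the integer polynomial $\partial_{u_i}\partial_{u_j}R$ is $O(\Delta_2K^{-2})$ on $\bv z+\mathcal C(\bv z)$, by \eqref{3.8}. By (G3), it is zero. The same argument applies to $v_i,v_j$. Hence
  \[
    R=\sum_{i,j}R_{ij}(u_iv_j),\qquad R_{ij}\in\Z[z].
  \]

  Next let $1<j<\ell$, so that $\partial_{u_1}\partial_{v_j}\Phi=0$. By \eqref{3.8}, the integer polynomial $(zR_{1j}'(z))'$ has modulus at most $M$ on an interval of length $\asymp UV\delta$. As $UV\delta\ge x^{1/3}$ and $M\le x^{4/55}$, this polynomial is constant. So $R_{1j}'$ is an integer $C_j$ with $|C_j|\le M$.

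  Write $w=w_1$, $w'=w_\ell'$, $A_1(z)=zR_{11}'(z)$, $A_2(z)=zR_{1\ell}'(z)$, $G(n)=ng'(n)$ and $\sigma=\sum_{1<j<\ell}C_j\hat v_j$. For real $n,n'\in\I$, we evaluate $u_1\partial_{u_1}F$ at a point satisfying \eqref{3.6} with $wu_1v_1=n$, $w'u_1v_\ell=n'$, and $v_j=v_1\hat v_j$ for $1<j<\ell$. By \eqref{3.8},
  \begin{equation}\label{3.9}
    qG(n)-qG(n')-A_1(n/w)-A_2(n'/w')-\sigma n/w\ll\Delta_2\delta^{-1}.
  \end{equation}
  Put $n=n'=ww'z$ and divide by $z$. This gives
  \begin{equation}\label{3.10}
    \frac{A_1(w'z)+A_2(wz)}z+\sigma w'\ll\frac{\Delta_2W^2}y
  \end{equation}
  on an interval of length $y/(ww')\ge K$. The quotient on the left is an integer polynomial and the right side is $o(1)$, so the quotient is constant. Therefore $\|\sigma w'\|\le KW^2/y$, and (3) shows that all the $C_j$ vanish. Now \eqref{3.10} shows that the quotient is zero, that is, $A_2(n/w')=-A_1(n/w)$.

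  By (1), the coefficients of $A_1(n/w)$ thus have a common denominator at most $\Delta_1^{O(1)}$. By \eqref{3.9}, $qG(n)-A_1(n/w)$ has oscillation $O(\Delta_2/\delta)$ on $\I$. On clearing the denominator, we obtain the second condition in \eqref{2.2}.
\end{proof}

\section{Proof of Theorems \ref{th2}--\ref{th4}}

We begin with Theorem \ref{th4}. For $n\le2x$, Heath-Brown's identity \cite{HB} states that
\[
  \Lambda(n)=\sum_{j=1}^8(-1)^{j-1}\binom8j
  \sum_{\substack{n=n_1\cdots n_{2j}\\ n_1,\dots,n_j\le(2x)^{1/8}}}\mu(n_1)\cdots\mu(n_j)\log n_{2j},
\]
where $\mu$ is the M\"obius function. We split the variables into dyadic ranges and remove the logarithm by partial summation. Then \eqref{1.3} gives
\begin{equation}\label{4.1}
  \bigg|\sum_{n\in\I}c(n)e(g(n))\bigg|\ge y\Delta^{-O(1)},
\end{equation}
where $c$ is a convolution of at most $16$ factors. The $i$th factor is the restriction of $1$ or of $\mu$ to an interval in $[N_i,2N_i)$, and $\prod N_i\asymp x$. We call the factors of the first kind \emph{smooth}. Every factor with $N_i>(2x)^{1/8}$ is smooth. We relabel so that $N_1\ge N_2\ge\cdots$.

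Grouping factors produces coefficients bounded by powers of $\tau$. By Shiu's bound \cite{Sh}, $\sum_{n\in\I}\tau(n)^A\ll yL^{O(1)}$ for fixed $A$. So we may discard the terms in which a coefficient exceeds a large power of $\Delta$, and rescale the others. The lemmas of the previous section then apply with $\Delta^{O(1)}$ in place of $\Delta$.

Call a set of indices \emph{small} if the product of the corresponding $N_i$ is less than $K/\delta$.

\medskip\noindent
\emph{Case 1:} for some set, neither it nor its complement is small. Both products are then $O(y/K)$, and Lemma \ref{l3.1} gives $g\in\mathfrak B(\Delta^{O(1)})$.

\medskip

In the remaining cases, exactly one of each pair of complementary sets is small, since $K^2\delta^{-2}=o(x)$.

\medskip\noindent
\emph{Case 2:} $\{1\}$ is not small. Then $N_1\gg y/K$, so the first factor is smooth. Lemma \ref{l3.1} gives $g\in\mathfrak A(\Delta^{O(1)})$.

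\medskip\noindent
\emph{Case 3:} $\{1\}$ is small, but $\{1,2\}$ is not. Put $N_0=\prod_{i\ge3}N_i$. Then $N_0,N_1,N_2<K/\delta$, so $\delta^{-1}\gg x^{1/3}/K$. Also $N_1^2\gg y/K$, so the first factor is smooth. If $\min(N_0,N_2)\le K^2\delta^{-1/2}$, we apply Lemma \ref{l3.2}(i), with $W$ the smaller and $U$ the larger of $N_0,N_2$. Otherwise $N_2\gg x^{1/6}$, so the second factor is smooth too, and we apply Lemma \ref{l3.2}(ii) with $U=N_0$. Either way, $g\in\mathfrak A(\Delta^{O(1)})$.

\medskip\noindent
\emph{Case 4:} $\{1,2\}$ is small. Extend it to a maximal small set $\mathcal U$. The product over the complement of $\mathcal U$ exceeds $N_1N_2$, so the complement has at least three elements. One of them is an index $j\ge5$, and $N_j\ll x^{1/5}$. By maximality, the complement of $\mathcal U\cup\{j\}$ is small. Let $U$ and $V$ be the products over these two small sets, and let $W=N_j$. Lemma \ref{l3.3} gives $g\in\mathfrak B(\Delta^{O(1)})$.

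\medskip

Since $\mathfrak A(\Delta)\subset\mathfrak B(\Delta^2)$, this proves the first assertion of Theorem \ref{th4}.

Now let $\theta>17/30$. By the first assertion, there are $q_0\le\Delta_1$, a real $t$, and $R\in\Z[n]$ with $\deg R\le k$ and $R(0)=0$, such that
\[
  ng'(n)=R(n)/q_0+t/(2\pi)+\psi(n),
\]
where the polynomial $\psi$ is $O(\Delta_1/\delta)$ on $\I$. Setting $n=0$, we get $t\ll\Delta_1\delta^{-k-1}$. Put $q=k!\,q_0$. Dividing by $n$ and integrating, we find that
\begin{equation}\label{4.2}
  g(n)=g_0(n)+\frac t{2\pi}\log n+\phi(n),\qquad qg_0\in\Z[n],\qquad\phi'\ll\Delta_1/y\quad\text{on }\I.
\end{equation}
If $|t|\le\Delta^{O(1)}/\delta$, then $g\in\mathfrak A(\Delta^{O(1)})$ by \eqref{2.2}. So we may assume that $\delta|t|$ exceeds any required power of $\Delta$.

The terms of \eqref{1.3} with $(n,q)>1$ contribute $O(L^2)$. We remove them and repeat the decomposition, which gives \eqref{4.1} with the extra condition $(n,q)=1$. If the new convolution $c$ falls under Case 2 or 3, we expand this condition in additive characters. Then $g(n)+bn/q$ lies in $\mathfrak A(\Delta^{O(1)})$ for some integer $b$, and hence so does $g$. It remains to rule out Cases 1 and 4.

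In those cases we use \eqref{4.2}, expand $e(g_0(n))$ in Dirichlet characters modulo $q$, and remove $e(\phi(n))$ by partial summation. For some $\chi$ and some interval $\I'\subset\I$, we obtain
\[
  \bigg|\sum_{n\in\I'}c(n)\chi(n)n^{it}\bigg|\ge y/\Delta_2.
\]
Perron's formula, truncated at height $T=\Delta_3/\delta$, has an error $O(xT^{-1}L^{O(1)})$ by Shiu's bound. For a suitable $\Delta_3$, it therefore gives
\begin{equation}\label{4.3}
  \int_{-T}^T|D(s)|\,ds\gg x/\Delta_2,\qquad D(s)=\sum_nc(n)\chi(n)n^{i(t+s)}.
\end{equation}
Let $Z$ be a power of $\Delta$, large compared with $\Delta_2$. As noted above, we may assume that $|t|\ge Z^3T$.

The longest factor of $D(s)$ has length $N_1\gg x^{1/16}$, and we claim that it is $O(N_1/Z)$ for $|s|\le T$. If it is smooth, this follows from \eqref{2.11}. If it involves $\mu$, then \eqref{1.2} and the usual contour integration bound it by $O(N_1^{7/8}x^\eps)$. This is our only use of \eqref{1.2}. When $\Delta$ is a fixed power of $L$, the claim follows instead from the Vinogradov--Korobov zero-free region and Siegel's theorem.

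Let $\kappa>0$ be small in terms of $\theta$ and $\omega$. In Case 4, we have $x^{0.36}\le U,V\le x^{0.44}$ and $x^{0.13}\le W\ll x^{1/5}$, so Lemma \ref{l2.4} applies to the three corresponding factors of $D$. In Case 1 with $N_1\le x^{0.24}$, we estimate the factors shorter than $x^{2\kappa}$ trivially and apply Lemma \ref{l2.4} to the rest. In both situations, $T\le Y^{13/30}$ because $\theta>17/30$. The integral in \eqref{4.3} is thus $\ll xZ^{-\kappa}L^{O(1)}$, a contradiction.

Finally, consider Case 1 with $N_1>x^{0.24}$. The first factor is smooth, and the others form two groups of lengths $B$ and $B'$, with $N_1B\ge K/\delta$ and $B'\ge K/\delta$. Note that $N_1^2\ge Tx^{0.04}$ and $K/\delta\ge TK^{1/2}$. We use Cauchy's inequality, Lemma \ref{l2.5} for the product of length $N_1B$, and the mean value theorem for the group of length $B'$. This bounds the integral by $O(xZ^{-1/4}L^{O(1)})$, again contradicting \eqref{4.3}. The proof of Theorem \ref{th4} is complete.

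\medskip

To prove Theorem \ref{th3}, take $g(n)=\alpha n^k$. Then $\alpha_j=\binom kj\alpha x^{k-j}$ and $j\alpha_j+(j+1)x\alpha_{j+1}=k\alpha_j$. If $|f_k(\alpha;x,y)|\ge y/\Delta$, Theorem \ref{th4} provides $q\le\Delta_1$ with
\[
  \|q\alpha x^{k-j}\|\le\Delta_1xy^{-j-1}\qquad(1\le j\le k).
\]
The inequality $x^{k-j}\|q\alpha\|\le\Delta_1xy^{-j-1}$ holds for $j=k$. It passes from $j$ to $j-1$ whenever $\Delta_1x^2y^{-j-1}<1/2$. This is so for $j\ge3$, and also for $j=2$ if $\theta>2/3$. Hence $\|q\alpha\|\le\Delta_1P_0x^{2-k}y^{-2}$, and $\alpha\in\mathfrak M(\Delta_1P_0)$. Theorem \ref{th3} follows on taking $\Delta=\min(x,P/P_0)^\rho$ with $\rho$ small. (If this number is less than $L$, the theorem is trivial.)

\medskip

To prove Theorem \ref{th2}, let $\alpha\in\mathfrak m(P)$ and suppose that $|f_k(\alpha;x,y)|\ge yx^{-\rho}$, with $\rho$ small. By Theorem \ref{th4}, there are $\eta$ with $\rho\le\eta\ll\rho$ and $q\le x^\eta$ such that $\|q\alpha x^{k-j}\|\le x^\eta y^{-j}$ for $1\le j\le k$. As $x^{1+\eta}y^{-2}<1/2$, the descent just used now reaches $j=1$. After cancelling a common factor, we have
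\[
  \alpha=a/q+\beta,\qquad(a,q)=1,\qquad q\le x^\eta,\qquad q|\beta|\le x^{1-k+\eta}y^{-1}\le x^{2-k}y^{-2}.
\]
Since $\alpha\in\mathfrak m(P)$, it follows that $q>P$.

We smooth the ends of $\I$ over a length $yx^{-2\eta}$. The Mellin transform of the product of this cutoff with $e(\beta n^k)$ is $O(\delta)$ on the imaginary axis, and it is negligible beyond the height $T=x^{3\eta}/\delta$. We also expand $e(an^k/q)$ in Dirichlet characters and use the classical bound $\sum_{b\bmod q}\chi(b)e(ab^k/q)\ll q^{1/2+\eps}$. This gives
\[
  f_k(\alpha;x,y)\ll yx^{-\eta}+q^{-1/2+\eps}\delta\sum_{\chi\bmod q}\int_{-T}^T
  \bigg|\sum_{x<n\le2x}\Lambda(n)\chi(n)n^{it}\bigg|\,dt.
\]
By a theorem of Choi and Kumchev \cite[Theorem 1.1]{CK}, the sum of the integrals is $\ll(x+qTx^{11/20})L^{O(1)}$. This is $\ll xL^{O(1)}$ when $\eta$ is small, because $\theta>11/20$. Therefore $f_k(\alpha;x,y)\ll yx^{-\rho}+yx^\eps P^{-1/2}$, as required. \qed

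\end{document}
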